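\documentclass[10pt,oneside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage[a4paper,hcentering,text={453pt,686pt}]{geometry}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}
\theoremstyle{definition}
\newtheorem{Ex}[Th]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\hN}{\widehat{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}
\begin{center}
\textbf{\Large Isometric rigidity of projective special real manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

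\begin{abstract}
\noindent
We prove that, up to an explicit list of exceptions, the cubic polynomial of a projective special real manifold is determined by the curvature tensor and its first two covariant derivatives at a single point. We also find all cubics that admit a non-linear local isometry. In particular, complete connected projective special real manifolds of dimension at least two are isometric only if they are linearly equivalent. As applications we classify the locally homogeneous and the Einstein scalar geometries of vector multiplets in 5d supergravity.
\end{abstract}

\tableofcontents

\section{Introduction}

A projective special real (PSR) manifold is an open subset $\cH$ of the level set $\{h=1\}\subset\R^{n+1}$ of a cubic form $h$ on which $g_\cH=-\frac13\partial^2h|_{T\cH\times T\cH}$ is positive definite. These are the scalar manifolds of vector multiplets in five-dimensional supergravity \cite{GST1}. There the coefficients of $h$ are the Chern--Simons couplings, and they fix the whole ungauged Lagrangian.

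The classification results in the subject concern \emph{linear} equivalence. This applies to homogeneous PSR manifolds \cite{DV1}, to curves and surfaces \cite{CHM,CDL}, and to reducible cubics \cite{CDJL}. It also applies to the moduli set of closed connected PSR (CCPSR) manifolds, for which Lindemann \cite{L} constructed a compact convex generating set $\mathcal C_n$. Linearly equivalent PSR manifolds are isometric. We ask for the converse: does the metric determine the cubic, and is every isometry linear?

Neither statement holds without exceptions. De Wit and Van Proeyen \cite{DV2} noted that all isometries of the scalar manifold were usually assumed to be symmetries of the supergravity action, and they gave the counterexample $s^2t-s|w|^2$. Its PSR manifold is a real hyperbolic space, most of whose isometries are non-linear. Fermat cubics and sums of binary cubics give metrics of the same constant curvature \cite{W,To}. Our first theorem lists all cubics for which such a phenomenon occurs.

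By a \emph{local isometry} of $\cH$ we mean an isometry from a non-empty connected open subset of $\cH$ onto an open subset of an arbitrary PSR manifold. It is \emph{linear} if it is the restriction of an element of $\mathrm{GL}(n+1)$.

\begin{Th}\label{thm_isom}
A PSR manifold $\cH\subset\{h=1\}$ admits a non-linear local isometry if and only if, in suitable linear coordinates, $h$ has one of the forms
\begin{enumerate}[\rm(I)]
\item $\beta(s,t)+f(z)$, where $\beta$ is a binary cubic,
\item $s^2t-sw^2+cw^3+f(s,z)$, where $c\in\R$,
\item $\det(x)+f(z)$, where $\det$ is the norm of a Euclidean Jordan algebra of rank three.
\end{enumerate}
Here $s,t,w$ are single variables, $z$ is a possibly empty tuple of further variables, and $f$ is a cubic form.
\end{Th}

For example, if $n\geq2$, the complex projective hypersurface $\{h=0\}$ is smooth, and $h$ is not a sum of cubics in disjoint sets of variables, then all local isometries are linear.

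Only some of the non-linear isometries change the cubic. We call $h$ \emph{exceptional} if it can be written as
\begin{equation}\label{eqn_exceptional}
s^3-3st^2+f(z),\qquad s^2t+f(z),\qquad\text{or}\qquad s^2t-sw^2+f(s,z).
\end{equation}
We say that $(\cH,p)$ and $(\cH',p')$ have \emph{the same curvature to order two} if some linear isometry $T_p\cH\to T_{p'}\cH'$ preserves $R$, $\nabla R$ and $\nabla^2R$.

\begin{Th}\label{thm_torelli}
\begin{enumerate}[\rm(a)]
\item Let $\cH,\cH'$ be maximal connected PSR manifolds with non-exceptional cubics. If $(\cH,p)$ and $(\cH',p')$ have the same curvature to order two for one pair of points, then $\cH$ and $\cH'$ are linearly equivalent.
\item Every point of a PSR manifold has a neighbourhood that is isometric to a PSR manifold with non-exceptional cubic.
\end{enumerate}
\end{Th}

Thus every germ of a PSR metric comes from exactly one non-exceptional cubic, up to linear equivalence. Completeness is not assumed in either theorem. For complete PSR manifolds, which are precisely the closed ones \cite[Thm.\,2.5]{CNS}, we obtain the following.

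\begin{Th}\label{thm_complete}
Let $\cH,\cH'$ be CCPSR manifolds of dimension $n\geq2$, and let $p\in\cH$, $p'\in\cH'$. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item $(\cH,p)$ and $(\cH',p')$ have the same curvature to order two,
\item there is an isometry $\cH\to\cH'$ that maps $p$ to $p'$,
\item there is $A\in\mathrm{GL}(n+1)$ with $A(\cH)=\cH'$ and $Ap=p'$.
\end{enumerate}
Every isometry of $\cH$ is linear, unless $h$ is equivalent to $s^2t-s|w|^2$, $w\in\R^{n-1}$, or to the norm of a Euclidean Jordan algebra of rank three.
\end{Th}

So for $n\geq 2$ the moduli set of \cite{L} is the set of isometry classes of complete connected PSR manifolds. Moreover, $\mathcal C_n/\mathrm O(n)$ is the corresponding space of pointed manifolds with its Gromov--Hausdorff topology (Corollary \ref{cor_GH}). One derivative of the curvature does not suffice, see Example \ref{ex_sharp}. In Section \ref{sec_appl} we also show that a locally homogeneous PSR manifold has constant curvature $-9/8$ or belongs to the list of \cite{DV1}, and that Einstein PSR manifolds are locally symmetric.

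The curvature tensor is quadratic in the cubic form $P$ of $\cH$ and does not determine it. The starting point of our proof is that $\nabla R$ is linear in $P$ once $R$ is given (Proposition \ref{prop_key_identity}). The difference of the cubic forms of two PSR structures with the same metric therefore solves a linear equation. We analyse this equation at a maximum of the difference on the unit sphere. Away from the nullity space of a modified curvature tensor, a non-zero solution produces the Peirce decomposition of a Jordan algebra. The nullity space itself is governed by Harrison's centre of $h$ \cite{H}. Working at a maximum of a cubic form is a classical device, used for PSR manifolds in \cite{DV1,L}.

Analogous questions have been treated in other settings. In four-dimensional supergravity with cubic prepotential, the Killing fields of the scalar manifold are symmetries of the theory \cite{DV2}. Isometries between Hessian metrics of Minkowski norms with $\mathrm{SO}(k)\times\mathrm{SO}(n-k)$-symmetry are described in \cite{XM}.

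Our results also apply to compact K\"ahler threefolds $X$. The K\"ahler classes with $\int_X\omega^3=1$ form a PSR manifold, in general incomplete, and $\frac12 g_\cH$ is the Hodge metric studied by Wilson \cite{W}. By Theorem \ref{thm_torelli}, among threefolds with non-exceptional intersection form, any open piece of this Riemannian manifold determines the intersection form on $H^{1,1}(X,\R)$ up to real linear equivalence.

\section{Preliminaries}

Let $V=\R^{n+1}$, $n\geq1$. We identify cubic forms with symmetric trilinear forms, so that $h(v)=h(v,v,v)$. A point $p$ with $h(p)>0$ is \emph{hyperbolic} if $\partial^2h_p$ has one positive and $n$ negative eigenvalues. A connected PSR manifold is \emph{maximal} if it is a connected component of the set of hyperbolic points in $\{h=1\}$. A CCPSR manifold is a connected component of $\{h=1\}$ itself.

Fix $p\in\cH$ and put $B=h(p,\cdot,\cdot)$. This is a Lorentzian scalar product with $B(p,p)=1$, and $W:=T_p\cH$ is the $B$-orthogonal complement of $p$. We work with
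\[
\la\cdot,\cdot\ra:=-B|_W=\tfrac12g_\cH,\qquad P:=-h|_W .
\]
Then
\begin{equation}\label{eqn_standard}
h(xp+y)=x^3-3x|y|^2-P(y),\qquad x\in\R,\ y\in W.
\end{equation}
After rescaling $y$, this is the standard form of \cite{L} with $P_3=-P/(3\sqrt3)$.

For any cubic form $P$ on a Euclidean vector space, define symmetric endomorphisms $P_a$ by $\la P_ab,c\ra=P(a,b,c)$. We call $P$ \emph{trace-free} if all $P_a$ are trace-free. Put $(a\wedge b)d=\la b,d\ra a-\la a,d\ra b$. For $\kappa\in\R$ let $T=T^\kappa(P)$ be the algebraic curvature tensor given by $T(a,b)=\kappa\,a\wedge b-[P_a,P_b]$, that is,
\begin{equation}\label{eqn_T}
\begin{split}
T(a,b,c,d):=\la T(a,b)d,c\ra&=\kappa\big(\la a,c\ra\la b,d\ra-\la a,d\ra\la b,c\ra\big)\\
&\quad+\la P_ad,P_bc\ra-\la P_ac,P_bd\ra.
\end{split}
\end{equation}
Its \emph{nullity space} is $N=\{a\mid T(a,\cdot,\cdot,\cdot)=0\}$. The cyclic sum of $[a\wedge b,P_c]$ vanishes because $P$ is symmetric. Together with the Jacobi identity this gives
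\begin{equation}\label{eqn_jacobi}
[T(a,b),P_c]+[T(b,c),P_a]+[T(c,a),P_b]=0.
\end{equation}
On a PSR manifold, $T$ always denotes $T^1(P)$. The following structure equations go back to \cite{GST1}, cf.\ \cite[Sect.\,3]{L}.

\begin{Prop}\label{prop_structure}
Let $D$ be the flat connection of $V$, and let $\nabla$ and $R$ be the Levi-Civita connection and the curvature of $\cH$. Then
\begin{align}
D_XY&=\nabla_XY-\tfrac12P_XY+2\la X,Y\ra p,\label{eqn_gauss}\\
(\nabla_aP)(b,c,d)&=\sum_{\mathrm{cyc}(b,c,d)}\big(2\la a,b\ra\la c,d\ra-\tfrac12\la P_ab,P_cd\ra\big),\label{eqn_nablaP}\\
R(a,b)&=-2\,a\wedge b-\tfrac14[P_a,P_b]=\tfrac14\big(T(a,b)-9\,a\wedge b\big).\label{eqn_R}
\end{align}
\end{Prop}
\begin{proof}
Differentiating $h(p,p,Y)=0$ gives $D_XY=\nabla^0_XY+2\la X,Y\ra p$ with a torsion-free connection $\nabla^0$ on $\cH$. Differentiating the definitions of the metric and of $P$ gives $\nabla^0\la\cdot,\cdot\ra=P$ and $(\nabla^0_aP)(b,c,d)=2\sum_{\mathrm{cyc}}\la a,b\ra\la c,d\ra$. Hence $\nabla=\nabla^0+\frac12P$, and \eqref{eqn_gauss}, \eqref{eqn_nablaP} follow. Since $D$ is flat, $\nabla^0$ has curvature $-2\,a\wedge b$. Since $\nabla P$ is totally symmetric, this curvature also equals $R(a,b)+\frac14[P_a,P_b]$.
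\end{proof}

In particular $T$ is a Riemannian invariant. For $n\geq2$ it vanishes exactly when $g_\cH$ has constant curvature $-9/8$.

\begin{Lem}\label{lem_linear}
A local isometry $\varphi$ from $\cH$ to $\cH'$ is linear if and only if $\varphi^*P'=P$.
\end{Lem}
\begin{proof}
If $\varphi$ is the restriction of $A$, then $h'\circ A=h$ and so $\varphi^*P'=P$. Conversely, define $A_q\in\mathrm{GL}(V)$ by $A_qq=\varphi(q)$ and $A_q|_{T_q\cH}=d\varphi_q$. If $\varphi^*P'=P$, then \eqref{eqn_gauss} shows that $q\mapsto A_q$ has zero derivative.
\end{proof}

The Euclidean Jordan algebras of rank three are $\R^3$, the sums of $\R$ and a spin factor, and $\mathrm{Herm}_3(\mathbb F)$ for $\mathbb F=\R,\mathbb C,\mathbb H,\mathbb O$. In each of them, the component of $\{\det=1\}$ through the unit is a Riemannian symmetric space on which the linear automorphisms of $\det$ preserving it act transitively \cite{FK}. We call it a \emph{Jordan PSR manifold}. We will use the following known characterisation.

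\begin{Th}[\cite{GST1}, see also \cite{Tk}]\label{thm_jordan}
If $n\geq2$ and $|P_aa|^2=4|a|^4$ for all $a\in W$, then \eqref{eqn_standard} is the norm of a Euclidean Jordan algebra of rank three with unit $p$.
\end{Th}

Finally, the \emph{centre} of $h$ \cite{H} is
\[
Z(h)=\{\Phi\in\mathrm{End}(V)\mid h(\Phi a,b,c)=h(a,\Phi b,c)\text{ for all }a,b,c\}.
\]
A \emph{direct sum} is a sum of cubics in disjoint non-empty sets of variables. The projections onto the summands of a direct sum are idempotents in $Z(h)$.

\section{Curvature tensors and a block form for PSR manifolds}

For a cubic form $\Delta$ and a $4$-linear form $U$ on a Euclidean vector space, put
\[
(\Delta*U)(u;b,c):=U(\Delta_uu,b,u,c)+U(u,\Delta_ub,u,c).
\]

\begin{Prop}\label{prop_key_identity}
On every PSR manifold,
\begin{equation}\label{eqn_key}
(\nabla_uT)(u,b,u,c)=-2\,(P*T)(u;b,c).
\end{equation}
\end{Prop}
\begin{proof}
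In this proof write $ab=P_ab$, $u^2=uu$, $u^3=uu^2$, and $\dot P=\nabla_uP$. By \eqref{eqn_T},
\begin{equation}\label{eqn_PT}
\begin{split}
(P*T)(u;b,c)&=P(u)\la b,c\ra+|u|^2P(u,b,c)-\la u,b\ra\la u^2,c\ra-\la u,c\ra\la u^2,b\ra\\
&\quad+\la u(ub),uc\ra-\la u^3,bc\ra
\end{split}
\end{equation}
and
\[
(\nabla_uT)(u,b,u,c)=\la\dot P_ub,uc\ra+\la\dot P_uc,ub\ra-\la\dot P_uu,bc\ra-\la u^2,\dot P_bc\ra.
\]
Equation \eqref{eqn_nablaP} gives
\begin{align*}
\la\dot P_ub,uc\ra&=2|u|^2P(u,b,c)+4\la u,b\ra\la u^2,c\ra-\tfrac12\la u^2b,uc\ra-\la u(ub),uc\ra,\\
\la\dot P_uu,bc\ra&=6|u|^2P(u,b,c)-\tfrac32\la u^3,bc\ra,\\
\la u^2,\dot P_bc\ra&=2\big(\la u,b\ra\la u^2,c\ra+\la u,c\ra\la u^2,b\ra+P(u)\la b,c\ra\big)\\
&\quad-\tfrac12\big(\la u^2c,ub\ra+\la u^2b,uc\ra+\la u^3,bc\ra\big).
\end{align*}
The term $\la u(ub),uc\ra$ is symmetric in $b,c$. Adding up, we obtain $-2$ times \eqref{eqn_PT}.
\end{proof}

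Next we describe the nullity space $N\subset W$ of $T$. Define a commutative product on $V$ by $B(a\circ b,c)=h(a,b,c)$, and let $L_a$ denote multiplication by $a$. The unit is $p$, each $L_a$ is $B$-self-adjoint, and $a\circ b=-\la a,b\ra p+P_ab$ for $a,b\in W$. Hence
\begin{equation}\label{eqn_Tcirc}
T(a,b,c,d)=B(a\circ c,b\circ d)-B(a\circ d,b\circ c)=B([L_b,L_a]c,d).
\end{equation}
The right-hand side is defined on $V$ and vanishes if one argument is $p$. So $\hN:=\R p\oplus N$ consists of those $v$ for which $L_v$ commutes with every $L_c$.

\begin{Lem}\label{lem_blocks}
\begin{enumerate}[\rm(i)]
\item The map $v\mapsto L_v$ is an isomorphism of commutative associative algebras $\hN\to Z(h)$. In particular, $\dim N$ does not depend on $p$.
\item The orthogonal complement $N^\perp$ of $N$ in $W$ is an orthogonal sum of non-zero subspaces $W_j$, called the \emph{blocks}, on which $\hN$ acts by distinct characters $\chi_j=B(\varepsilon_j,\cdot)$, $\varepsilon_j\in\hN$. With $P_j=P|_{W_j}$,
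\begin{equation}\label{eqn_blocksum}
h\Big(v+\sum_jw_j\Big)=h(v)-\sum_j\big(3\chi_j(v)|w_j|^2+P_j(w_j)\big),\qquad v\in\hN,\ w_j\in W_j.
\end{equation}
\item Put $\xi_j=p-\varepsilon_j\in N$ and $\kappa_j=B(\varepsilon_j,\varepsilon_j)=1-|\xi_j|^2$. For $a,b\in W_j$ and $\nu\in N$,
\[
P_ab=(P_j)_ab+\la a,b\ra\xi_j,\qquad P_\nu a=\chi_j(\nu)a=\la\xi_j,\nu\ra a.
\]
On $N^\perp$, the tensor $T$ is the direct sum of the tensors $T_j=T^{\kappa_j}(P_j)$. Each $T_j$ has zero nullity, so $\dim W_j\geq2$.
\item If $\nu$ is a smooth local section of $N$ and $a,b\in W_j$, then $\la\nabla_a\nu,b\ra=\frac32\chi_j(\nu)\la a,b\ra$.
\end{enumerate}
\end{Lem}
\begin{proof}
(i) If $\Phi\in Z(h)$, then $B(\Phi a,b)=h(\Phi p,a,b)$, so $\Phi=L_{\Phi p}$. The condition $L_v\in Z(h)$ reads $B(v\circ a,b\circ c)=B(v\circ b,a\circ c)$. By \eqref{eqn_Tcirc} this means $v\in\hN$. Thus the elements of $Z(h)$ commute, and therefore their products lie in $Z(h)$.

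(ii) The commuting self-adjoint operators $L_v$, $v\in\hN$, preserve $\hN$ and hence $N^\perp$. Since $B$ is definite on $N^\perp$, they are simultaneously diagonalisable there. Let the $W_j$ be the joint eigenspaces. From $\chi_i(v)h(w_i,w_j,\cdot)=\chi_j(v)h(w_i,w_j,\cdot)$ we get $W_i\circ W_j=0$ for $i\ne j$. Also $h(\hN,\hN,N^\perp)=0$, and \eqref{eqn_blocksum} follows.

(iii) By \eqref{eqn_blocksum}, $a\circ b=-\la a,b\ra\varepsilon_j+(P_j)_ab$. As $\chi_j$ is multiplicative, $v\circ\varepsilon_j=\chi_j(v)\varepsilon_j$ for $v\in\hN$. Hence $B(\varepsilon_i,\varepsilon_j)\varepsilon_j=\varepsilon_i\circ\varepsilon_j=B(\varepsilon_i,\varepsilon_j)\varepsilon_i$, so $B(\varepsilon_i,\varepsilon_j)=0$ for $i\neq j$. Now apply \eqref{eqn_Tcirc}.

(iv) Write $\nu(q)=\Phi(q)q$ with $\Phi(q)\in Z(h)$. Then $D_a\nu=(D_a\Phi)p+\chi_j(\nu)a$, and the first term lies in $\hN$. The claim follows from \eqref{eqn_gauss} and (iii).
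\end{proof}

\begin{Prop}[Block form]\label{prop_blockform}
The characters $\chi_j$ can be completed to linear coordinates on $\hN$ such that $h$ is the direct sum
\begin{equation}\label{eqn_blockform}
h=\sum_{\kappa_j\neq0}\Big(\frac{\chi_j^3}{\kappa_j}-3\chi_j|w_j|^2-P_j(w_j)\Big)+\sum_iy_i^3+h_0,
\end{equation}
where one of the following holds.
\begin{enumerate}[\rm(1)]
\item All $\kappa_j$ are non-zero, and $h_0$ is absent.
\item Exactly one $\kappa_j$ vanishes, and $h_0=\chi_j^2t-3\chi_j|w_j|^2-P_j(w_j)$.
\item Exactly one $\kappa_j$ vanishes, and $h_0=\chi_j^2t-\chi_j|w|^2-3\chi_j|w_j|^2-P_j(w_j)$ with $w\in\R^k$, $k\geq1$.
\item All $\kappa_j$ are non-zero, and $h_0=s^3-3st^2$, or $h_0=s^2t-s|w|^2$ with $w\in\R^k$, $k\geq0$.
\end{enumerate}
No direct sum decomposition of $h$ has more summands than \eqref{eqn_blockform}. The cubic $h$ is exceptional precisely in cases {\rm(3)} and {\rm(4)}.
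\end{Prop}
\begin{proof}
The algebra $\hN$ is a product of local algebras, and these are mutually $B$-orthogonal. All factors but one are negative definite. On a definite factor the multiplication operators are diagonalisable, so the factor is $\R e$ for an idempotent $e$. On any factor $\R e$ we have $h(xe)=B(e,e)x^3$. If its character is some $\chi_j$, then $\varepsilon_j=e/B(e,e)$ and this term is $\chi_j^3/\kappa_j$. Otherwise we rescale it to $y_i^3$.

At most one factor $\mathcal A$ is not isomorphic to $\R$. If $\mathcal A\cong\mathbb C$, then $h|_{\mathcal A}$ is equivalent to $\mathrm{Re}(s+it)^3$. Otherwise $\mathcal A$ contains $\eta\neq0$ with $\eta\circ\eta=0$. The ideal generated by $\eta$ is totally isotropic, so it equals $\R\eta$. Hence $\eta\circ v=s(v)\eta$, where $s$ is the unique character of $\mathcal A$. Since $B(\eta,v)=s(v)B(\eta,p)$, we may assume $B(\eta,\cdot)=s$.

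The maximal ideal $\mathfrak m=\eta^\perp\subset\mathcal A$ acts on the definite space $\mathfrak m/\R\eta$ by nilpotent self-adjoint operators, hence trivially. So $\mathfrak m\circ\mathfrak m\subset\R\eta$ and $h|_{\mathfrak m}=0$. If $e$ is the unit of $\mathcal A$ and $w\in\mathcal A$ is orthogonal to $e$ and $\eta$, then
\[
h(se+t\eta+w)=h(e)s^3+3s^2t+3sB(w,w).
\]
A change of $t$ and $w$ turns this into $s^2t-s|w|^2$. If $s$ is one of the $\chi_j$, then $\varepsilon_j=\eta$ and $\kappa_j=0$. With \eqref{eqn_blocksum} we obtain \eqref{eqn_blockform}. Its summands correspond to the primitive idempotents of $Z(h)$, so their number is maximal.

In cases (3) and (4), $h$ is visibly exceptional. In cases (1) and (2), $Z(h)$ is $\R^r$ or $\R^r\times\R[\eta]/(\eta^2)$, and the unit of the non-reduced factor has rank greater than two on $V$. For the first two cubics in \eqref{eqn_exceptional}, however, $Z(h)$ has a factor $\mathbb C$, respectively $\R[\eta]/(\eta^2)$, whose unit has rank two. For the third, $Z(h)$ contains the map $\partial_s\mapsto\partial_w\mapsto-\partial_t\mapsto0$, $\partial_z\mapsto0$, which is nilpotent with non-zero square.
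\end{proof}

We close this section by constructing the non-linear isometries. The flatness of binary summands used here is known, see \cite{W,To}.

\begin{Lem}\label{lem_examples}
Let $p\in\cH\subset\{h=1\}$. If $h$ has the form {\rm(I)}, a neighbourhood of $p$ is isometric to a PSR manifold with cubic $s^3+t^3+f(z)$. If $h$ has the form {\rm(II)}, the same holds with the cubic $s^2t+w^3+f(s,z)$. In each of the cases {\rm(I)--(III)}, $\cH$ admits a non-linear local isometry.
\end{Lem}
\begin{proof}
A local diffeomorphism $\Psi$ with $h'\circ\Psi=h$ and $\Psi^*\partial^2h'=\partial^2h$ restricts to an isometry of PSR manifolds. In a direct sum, such a map may be applied to a single summand.

(I) Since $\partial^2\beta$ is non-degenerate at $p$, we may assume that $\beta$ is $s^3+t^3$, $\mathrm{Re}(s+it)^3$ or $s^2t$, with $s>0$ in the last case. Use the local coordinates
\[
\omega=(|s|^{3/2},|t|^{3/2}),\qquad\omega_1+i\omega_2=(s+it)^{3/2},\qquad\omega=(s^{3/2},s^{1/2}t),
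\]
respectively. In each case $\omega\neq0$, $\beta=q(\omega)$ for a non-degenerate quadratic form $q$, and $\partial^2\beta=\frac83q(d\omega)$. After a linear change of $\omega$ we have $q=\pm\omega_1^2\pm\omega_2^2$ and $\omega_1,\omega_2>0$. This gives the isometry to $s^3+t^3$. Elements of $\mathrm O(q)$ near the identity yield infinitely many local isometries of the latter, all homogeneous of degree one. Only finitely many linear maps preserve $s^3+t^3$, so some of the resulting local isometries of $\cH$ are non-linear.

(II) Consider any cubic $s^2t+f(s,z)$. At a hyperbolic point $s\neq0$, and we may assume $s>0$. In the coordinates $s$ and $\zeta=z/s$ on $\{h=1,\ s>0\}$, one computes
\begin{equation}\label{eqn_warped}
g_\cH=2\,\frac{ds^2}{s^2}-\frac{s^3}{3}\,\partial^2_\zeta f(1,\zeta).
\end{equation}
For the form (II), the variable $\omega=w/s$ thus contributes $\frac13s^3(2-6c\omega)\,d\omega^2$. For $s^2t+w^3+f(s,z)$ it contributes $\frac13s^3(-6\omega)\,d\omega^2$, where $\omega<0$. Matching arc length in $\omega$ gives the required isometry. It can be composed with translations of the arc length parameter, which is proportional to $|\omega|^{3/2}$, and these are not linear.

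(III) Work on an open set where $\det x\neq0$, and put $\ell=\log|\det|$. The Jordan inversion preserves $\partial^2\ell$ and sends $\ell$ to $-\ell$ \cite{FK}. The tensor $\partial^2\ell+\frac13d\ell^2$ is invariant under all maps $x\mapsto\lambda(x)x$. Hence $\Psi(x)=(\det x)^{2/3}x^{-1}$ preserves $\det$ and $\partial^2\det$. It is not linear, because $\det$ is not a cube.
\end{proof}

\section{Reconstruction of the cubic from the metric}

Let $P,P'$ be cubic forms on a Euclidean vector space $W$ with $T^\kappa(P)=T^\kappa(P')=:T$. Put
\[
\Delta=P-P',\qquad S=\tfrac12(P+P'),\qquad Q(a,b,c,d)=\la S_ab,\Delta_cd\ra+\la\Delta_ab,S_cd\ra.
\]
Then $Q(a,b,c,d)=\la P_ab,P_cd\ra-\la P'_ab,P'_cd\ra$, so $Q$ is totally symmetric by \eqref{eqn_T}. We write $Q_v=Q(v,\cdot,\cdot,\cdot)$.

\begin{Def}
The pair $(P,P')$ is \textsf{$\kappa$-compatible} if $T^\kappa(P)=T^\kappa(P')=T$ and there are $4$-linear forms $U_v$, $v\in W$, such that
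\begin{align}
\Delta*T&=0,\label{eqn_first}\\
Q_v*T&=\Delta*U_v.\label{eqn_second}
\end{align}
\end{Def}

\begin{Lem}\label{lem_compare}
Let $(\cH,p)$ and $(\cH',p')$ have the same curvature to order two. Identify their tangent spaces by the given isometry, and identify $p$ with $p'$. Then $\Delta(N,N^\perp,W)=0$, the two manifolds have the same $W_j$, $\varepsilon_j$ and $\kappa_j$, and each pair $(P_j,P_j')$ is $\kappa_j$-compatible.
\end{Lem}
\begin{proof}
The tensors $T$, $\nabla T$, $\nabla^2T$ agree. Subtracting the two copies of \eqref{eqn_key} gives \eqref{eqn_first}. By \eqref{eqn_nablaP}, $\nabla_vP-\nabla'_vP'=-\frac32Q_v$. Differentiating \eqref{eqn_key} in the direction $v$ and subtracting therefore gives \eqref{eqn_second} with $U_v=\frac23\nabla_vT$.

Let $\nu\in N$ and $A=\Delta_\nu$. Insert $u=\nu+z$ into \eqref{eqn_first} and take the part that is quadratic in $z$. With $Y(b,c)=T(Az,b,z,c)$, it reads
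\[
T(Ab,z,z,c)=2Y(b,c).
\]
Setting $b=z$ gives $T(Az,z,z,c)=0$, and polarising this gives $T(Az,z,b,c)=-3Y(b,c)$. In particular $Y$ is skew. The Bianchi identity now gives $T(Az,z,b,c)=Y(b,c)-Y(c,b)=2Y(b,c)$, so $Y=0$. Hence $T(Ab,\cdot,\cdot,\cdot)$ is alternating, and it vanishes by the Bianchi identity. Thus $AW\subset N$, that is, $\Delta(N,N^\perp,W)=0$.

Consequently $\hN$ acts on $N^\perp$ in the same way for both cubics. This action determines $W_j$, $\varepsilon_j$ and $\kappa_j$. By Lemma \ref{lem_blocks}, $\Delta_ab\in W_j$ for $a,b\in W_j$, and $T$ is the direct sum of the $T_j$. So \eqref{eqn_first} and \eqref{eqn_second} restrict to each block.
\end{proof}

We now solve \eqref{eqn_first}. In the next two proofs, $ab$ denotes $\Delta_ab$. We scale $\Delta\neq0$ so that its maximum on the unit sphere is $1$, and we call a unit vector $x$ \emph{maximal} if $\Delta(x)=1$. For such $x$, put
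\[
E(x)=\ker(\Delta_x+1),\qquad G(x)=(\R x\oplus E(x))^\perp,\qquad\la J_xb,c\ra=T(x,b,x,c).
\]

\begin{Lem}\label{lem_max}
Let $T$ be an algebraic curvature tensor with $\Delta*T=0$, and let $x$ be maximal.
\begin{enumerate}[\rm(i)]
\item We have $x^2=x$, and the eigenvalues of $\Delta_x$ on $x^\perp$ lie in $[-1,\frac12]$. The form $\Delta$ vanishes on the $\frac12$-eigenspace.
\item For unit $w\in E(x)$, the vectors $-\frac12x\pm\frac{\sqrt3}2w$ are maximal. For $w,w'\in E(x)$ we have $ww'=-\la w,w'\ra x$.
\item $J_x$ vanishes on $E(x)^\perp$.
\item If $v_1,v_2,v_3\in x^\perp$ are eigenvectors of $\Delta_x$, then $T(x,v_1,v_2,v_3)=0$ unless the eigenvalues are $(\frac12,\frac12,-1)$ or $(\frac12,-1,\frac12)$. Moreover,
\begin{equation}\label{eqn_mixed}
T(x,z,w,z')=\tfrac23\Delta(J_xw,z,z')\qquad\text{for }w\in E(x),\ z,z'\in G(x).
\end{equation}
\end{enumerate}
\end{Lem}
\begin{proof}
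Since $x$ is a critical point, $x^2=x$. For a unit eigenvector $w\perp x$ with eigenvalue $\lambda$,
\[
\Delta(x\cos\theta+w\sin\theta)=\cos^3\theta+3\lambda\cos\theta\sin^2\theta+\Delta(w)\sin^3\theta\leq1.
\]
Expanding at $\theta=0$ gives $\lambda\leq\frac12$, and $\Delta(w)=0$ in case of equality. Taking $\theta=\pm2\pi/3$ gives $\lambda\geq-1$. In case of equality both vectors in (ii) are maximal, hence idempotent, and this yields $w^2=-x$. We have proved (i) and (ii). Equation \eqref{eqn_first} with $u=x$ says $J_x(1+\Delta_x)=0$, which is (iii).

For (iv), let $\lambda_i$ be the eigenvalue of $v_i$. For cyclic $(i,j,k)$ put $r_i=T(x,v_i,v_j,v_k)$ and $\delta_i=\Delta(J_xv_i,v_j,v_k)$. Then $r_1+r_2+r_3=0$. The part of \eqref{eqn_first} at $u=x+z$ that is linear in $z$ is
\[
2T(xz,b,x,c)+T(x,b,z,c)+T(z,xb,x,c)+T(x,zb,x,c)+T(x,xb,z,c)=0.
\]
With $(z,b,c)=(v_j,v_k,v_i)$ we obtain, for every permutation $(i,j,k)$,
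\begin{equation}\label{eqn_system}
(2\lambda_j+\lambda_k)r_i-(1+\lambda_k)r_k=-\mathrm{sgn}(i,j,k)\,\delta_i.
\end{equation}
By (ii) and (iii), $\delta_i=0$ unless $v_i\in E(x)$ and $v_j,v_k\in G(x)$.

Suppose first that the number of indices with $\lambda_i=-1$ is different from one. Then all $\delta_i$ vanish. Subtracting and adding the equations for $(i,j,k)$ and $(k,j,i)$ gives, with $\Lambda=\lambda_1+\lambda_2+\lambda_3$,
\begin{equation}\label{eqn_system2}
(1+\Lambda+\lambda_j)(r_i-r_k)=0,\qquad(1-2\lambda_j)r_j=(\lambda_i-\lambda_k)(r_i-r_k).
\end{equation}
Assume that not all $r_i$ vanish. Then one of them, say $r_3$, differs from the other two, so $\lambda_1=\lambda_2=-1-\Lambda$. If $r_1\neq r_2$, then all $\lambda_i$ equal $-\frac14$, and the second equation gives $r_1=r_2=r_3=0$. If $r_1=r_2$, then $r_3=-2r_1\neq0$. The second equation for $j=3$ gives $\lambda_3=\frac12$, so $\lambda_1=\lambda_2=-\frac12$. For $j=1$ it then reads $2r_1=-3r_1$. Both cases are contradictory, so all $r_i$ vanish.

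Now let $\lambda_3=-1$ and $\lambda_1,\lambda_2>-1$. Equation \eqref{eqn_system} for $(1,2,3)$, $(2,1,3)$, $(1,3,2)$ and $(3,1,2)$ reads
\[
(2\lambda_2-1)r_1=0,\quad(2\lambda_1-1)r_2=0,\quad(\lambda_2-2)r_1=(1+\lambda_2)r_2,\quad(1+\lambda_2)r_2=\delta_3.
\]
So either $r_1=r_2=\delta_3=0$, or $\lambda_1=\lambda_2=\frac12$ and $r_1=-r_2$. In both cases $r_3=0$ and $r_2=\frac23\delta_3$. This proves (iv).
\end{proof}

The following proposition is the main step.

\begin{Prop}\label{prop_algebraic}
Let $(P,P')$ be $\kappa$-compatible with $P\neq P'$, and let $T$ have zero nullity. Then $P'=P\circ O$ for some $O\in\mathrm O(W)$. Moreover, one of the following holds.
\begin{enumerate}[\rm(a)]
\item $\dim W\geq3$, $\kappa>0$, $P'=-P$, and $|P_aa|^2=4\kappa|a|^4$ for all $a\in W$.
\item There is a plane $\Pi\subset W$ such that $P$ and $T$ are the direct sums of their restrictions to $\Pi$ and $\Pi^\perp$, and $P|_\Pi$ is non-zero and trace-free.
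\end{enumerate}
\end{Prop}
\begin{proof}
Rescale $\Delta$ as above, and $Q$ by the same factor. Call a plane \emph{admissible} if it is spanned by a maximal vector $x$ and a unit vector $w$ with $J_xw=\mu w$, $\mu\neq0$. Then $w\in E(x)$ by Lemma \ref{lem_max}(iii). Admissible planes exist: if $J_x=0$ for a maximal $x$, then $x$ lies in the nullity space by Lemma \ref{lem_max}(iv).

\medskip\noindent\emph{Step 1: the decomposition defined by an admissible plane.}
Let $\Pi=\spn\{x,w\}$ be admissible. By Lemma \ref{lem_max}(iv),
\begin{equation}\label{eqn_Txw}
T(x,w)=\mu\,x\wedge w.
\end{equation}
The plane $\Pi$ is a subalgebra and contains three maximal vectors $x_1=x,x_2,x_3$ with sum zero. Let $w_i\in\Pi$ be a unit vector orthogonal to $x_i$. By \eqref{eqn_Txw}, $J_{x_i}w_i=\mu w_i$, so the three pairs $(x_i,w_i)$ play the same role.

Write $E(x_i)=\R w_i\oplus E_i$ with $E_i\subset\Pi^\perp$. On $E_i$ we have $\Delta_{w_i}=0$ by Lemma \ref{lem_max}(ii), so $\Delta_{x_j}=\frac12$ there for $j\neq i$. Hence there is an orthogonal decomposition
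\[
W=W_1\oplus W_0,\qquad W_1=\Pi\oplus E_1\oplus E_2\oplus E_3,
\]
which is invariant under all $\Delta_a$, $a\in\Pi$.

For $v\in W_0$, the quadratic form $a\mapsto T(a,v,a,v)$ on $\Pi$ vanishes at $x_1,x_2,x_3$, and hence identically. By \eqref{eqn_mixed}, $\Delta(w_i,v,v)=0$ for all $i$. Thus $\Delta_a|_{W_0}=0$ for all $a\in\Pi$. It follows that $W_0=\ker\Delta_{x_i}$, and that the only possible eigenvalues of $\Delta_{x_i}$ on $W_1\cap x_i^\perp$ are $-1$ and $\frac12$.

Let $c\in E_1$. Then $J_{x_3}c=0$ and $x_1-x_3\in\R w_2$. Using \eqref{eqn_mixed} at $x_2$, we find
\[
\la J_{x_1}c,c\ra=T(x_1+x_3,c,x_1-x_3,c)=-\tfrac23\mu\,\Delta(x_1-x_3,c,c)=\mu|c|^2.
\]
By symmetry, $J_{x_i}=\mu$ on $E(x_i)$ for all $i$. So all planes $\spn\{x_i,c\}$ with $0\neq c\in E(x_i)$ are admissible, and they define the same $W_0$. Let $\mathcal P$ be the set of all admissible planes that define this $W_0$. The maximal vectors in the planes of $\mathcal P$ span $W_1$.

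\medskip\noindent\emph{Step 2: $T$, $P$ and $P'$ split along $W_1\oplus W_0$.}
Let $v\in W_0$. By Lemma \ref{lem_max}(iii) and (iv), $T(a,v,\cdot,\cdot)=T(a,\cdot,\cdot,v)=0$ whenever $a$ is a maximal vector in a plane of $\mathcal P$. Hence this holds for all $a\in W_1$, and $T$ splits.

Now \eqref{eqn_jacobi} and \eqref{eqn_Txw} give $[x\wedge w,P_v]=0$. Therefore $P_v$ preserves $\Pi$ and acts on it as a scalar. The same is true for the planes $\spn\{x_i,c\}$, which meet $\Pi$ in a line at least. So there is $\xi\in W_0$ with
\[
P_va=\la\xi,v\ra a\qquad\text{for }v\in W_0,\ a\in W_1.
\]
In particular $P_vd\in W_0$ for $v,d\in W_0$, and the $W_0$-component of $P_xx$ is $\xi$. The equation $T(x,v,x,d)=0$ becomes
\begin{equation}\label{eqn_xi}
P_\xi d=\kappa d+\la\xi,d\ra\xi\qquad\text{for }d\in W_0.
\end{equation}
Inserting this into \eqref{eqn_T} gives $T(\xi,b,c,d)=0$ for $b,c,d\in W_0$. As $T$ splits and has zero nullity, $\xi=0$. Thus $P$ splits, and so does $P'$ by the same argument. By \eqref{eqn_xi}, $W_0=0$ if $\kappa\neq0$.

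The restrictions of $(P,P')$ to $W_1$ and $W_0$ are $\kappa$-compatible, with curvature tensors of zero nullity. By induction on the dimension, $P$ and $P'$ are orthogonally equivalent on $W_0$. It suffices to prove the proposition for $W_1$, since conclusion (a) for $W_1$ forces $W_0=0$. From now on let $W=W_1$.

\medskip\noindent\emph{Step 3: the second derivative of the curvature.}
Let $\spn\{x,w\}\in\mathcal P$, with $x$ maximal and $w\perp x$ a unit vector. We evaluate \eqref{eqn_second} at $(x;w,w)$. The right-hand side vanishes, because $x^2=x$ and $xw=-w$. By \eqref{eqn_Txw} and $x^2+w^2=0$, we get
\[
0=Q(v,x,x,x)+Q(v,x,w,w)=\la\Delta_xv,S_xx+S_ww\ra
\]
for all $v$. Since $\Delta_x$ is invertible,
\begin{equation}\label{eqn_Strace}
S_xx+S_ww=0.
\end{equation}
If $\dim W=2$, then $S$ and $\Delta$ are trace-free, and so are $P$ and $P'$. On the unit circle, a trace-free binary cubic has the form $m\cos3(\theta-\theta_0)$, and it has $T(x,w,x,w)=\kappa+2m^2$. Hence $P$ and $P'$ differ by a rotation, and (b) holds.

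\medskip\noindent\emph{Step 4: if $\dim W\geq3$, then $S=0$.}
Take any $\Pi\in\mathcal P$, with $x_i,w_i,E_i$ as in Step 1. Apply \eqref{eqn_Strace} to the planes $\spn\{x_i,c\}$ and polarise. This gives
\begin{equation}\label{eqn_Scc}
S_cc'=-\la c,c'\ra S_{x_i}x_i\qquad\text{for }c,c'\in E(x_i).
\end{equation}
In particular $S_{w_i}c=0$ for $c\in E_i$. With \eqref{eqn_Strace} this yields $S(\Pi,\Pi,E_i)=0$.

Some $E_i$ contains a unit vector $c$. Write $x=x_i$ and $w=w_i$ for this index. Then $S(x,x,w)=-S(c,c,w)=0$. Using \eqref{eqn_Strace}, we also find $Q(x,x,w,w)=-2S(x)$ and $Q(x,w,x,w)=2S(x)$. Since $Q$ is symmetric, $S(x)=0$. As $S|_\Pi$ is trace-free, it vanishes.

We have shown $S(\Pi,\Pi,W)=0$. By \eqref{eqn_Scc}, $S(E_i,E_i,W)=0$ for all $i$. Finally $S(\Pi,E_i,E_j)=0$ for $i\neq j$, because $w_i$ and $w_j$ span $\Pi$. Hence $S_a=0$ for all $a\in\Pi$. The planes in $\mathcal P$ span $W$, so $S=0$.

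\medskip\noindent\emph{Step 5: conclusion for $\dim W\geq3$.}
We now have $P=-P'=m\Delta$ for some $m>0$, and we can take $O=-\mathrm{id}$. For a unit vector $c\in E_i$ and $j\neq i$,
\[
0=T(x_j,c,x_j,c)=\kappa+m^2\big(\tfrac14-\tfrac12\big),
\]
so $m^2=4\kappa>0$. It remains to show that the symmetric form
\[
q(a,b,c,d)=\sum_{\mathrm{cyc}(b,c,d)}\big(\la ab,cd\ra-\la a,b\ra\la c,d\ra\big)
\]
vanishes. Let $x$ be a maximal vector in a plane of $\mathcal P$, and let $b,c,d\in x^\perp$ be eigenvectors of $\Delta_x$. Their eigenvalues lie in $\{-1,\frac12\}$. We have $q(x,x,x,\cdot)=0$ and
\[
q(x,x,c,d)=(2\lambda_c^2+\lambda_c-1)\la c,d\ra=0,\qquad q(x,b,c,d)=(\lambda_b+\lambda_c+\lambda_d)\Delta(b,c,d).
\]
By Lemma \ref{lem_max}(i) and (ii), $\Delta(b,c,d)=0$ unless exactly one eigenvalue is $-1$. In that case the eigenvalues sum to zero. So $q(x,\cdot,\cdot,\cdot)=0$. These vectors $x$ span $W$, hence $q=0$ and (a) holds.
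\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_torelli}]
(a) By Lemma \ref{lem_compare} and Proposition \ref{prop_algebraic}, the two cubics have the same blocks and the same $\kappa_j$, and $P_j$ is orthogonally equivalent to $P_j'$. Both cubics are in case (1) of Proposition \ref{prop_blockform}, or both are in case (2). The number of variables $y_i$ is then fixed by the dimension. So after a linear transformation $h'=h$, and both $p$ and $p'$ lie in the set $\{\chi_j=1,\ w_j=0\text{ for all }j\}$.

On this set, the signature of $\partial^2h$ depends only on the signs of the $y_i$, and $h$ is an affine function of the $y_i^3$ and of $t$. The points $p$ and $p'$ are both hyperbolic. So their coordinates $y_i$ are non-zero, and have the same signs after a permutation. Interpolating the $y_i^3$ and $t$ linearly joins $p$ to $p'$ by hyperbolic points of $\{h=1\}$. By maximality, $\cH=\cH'$.

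(b) If $h$ is exceptional, apply Lemma \ref{lem_examples} to the summand $h_0$ in \eqref{eqn_blockform}. We obtain an isometric germ whose cubic has more direct summands. There are at most $n+1$ summands, so repeating this leads to a non-exceptional cubic.
\end{proof}

To treat local isometries, put $F=\bigcap_j\ker\chi_j\subset\hN$, with $F=\hN$ if there are no blocks.

\begin{Prop}\label{prop_nonlinear}
Suppose that $\dim F\leq1$ at every point of $\cH$, and that $\cH$ admits a non-linear local isometry. Then at some point of $\cH$ there is a block with $\kappa_j>0$ and $|(P_j)_aa|^2=4\kappa_j|a|^4$ for all $a\in W_j$.
\end{Prop}
\begin{proof}
By Lemma \ref{lem_linear}, $\Delta=P-\varphi^*P'$ is nowhere zero on some open set $\Omega\subset\cH$. Fix $p\in\Omega$ and make the identifications of Lemma \ref{lem_compare}.

The space $F$ is an ideal of $\hN$. If $B(F,p)=0$, then $B(F,\hN)=B(F\circ\hN,p)=0$, and so $F=0$. The $\varepsilon_j$ span the orthogonal complement of $F$ in $\hN$. Since $\dim F\leq1$, it follows that $p$ and the $\varepsilon_j$ span $\hN$. On $\hN$ we have $h(p,\cdot,\cdot)=B$ and $h(\varepsilon_j,\cdot,\cdot)=\chi_j\otimes\chi_j$, and likewise for $h'$. Hence $h=h'$ on $\hN$. By \eqref{eqn_blocksum}, $P_j\neq P_j'$ for some $j$.

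If case (a) of Proposition \ref{prop_algebraic} occurs at some point of $\Omega$, we are done. Otherwise, at each point of $\Omega$ there are a plane $\Pi\subset N^\perp$ and a vector $\xi\in N$ such that
\begin{equation}\label{eqn_planefield}
\begin{gathered}
P|_\Pi\text{ is non-zero and trace-free},\\
P_vu=\la\xi,v\ra u\ \text{ and }\ T(u,v)=0\quad\text{for all }u\in\Pi,\ v\in\Pi^\perp.
\end{gathered}
\end{equation}
These conditions are semialgebraic. By semialgebraic choice and generic smoothness of semialgebraic maps \cite{BCR}, we may choose $\Pi$ and $\xi$ smoothly on a smaller open set. Any such plane lies in a block $W_j$, and $\xi=\xi_j$.

Let $a,b$ be a local orthonormal frame of $\Pi$, and let $m>0$ be the maximum of $P$ on its unit circle. For $u\in\Pi$ we have $|P_uu|^2=(m^2+|\xi|^2)|u|^4$. By \eqref{eqn_nablaP}, the restriction of $\nabla P$ to $\Pi$ is therefore the polarisation of $\frac32(4-m^2-|\xi|^2)|u|^4$. Differentiate $P(a,a,a)+P(a,b,b)=0$ in the direction $a$. The $\Pi$-components of $\nabla_aa$ and $\nabla_ab$ contribute nothing, since $P|_\Pi$ is trace-free. We obtain
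\[
0=2(4-m^2-|\xi|^2)+4\la\xi,\nabla_aa\ra.
\]
By Lemma \ref{lem_blocks}(iv), $\la\xi,\nabla_aa\ra=-\la\nabla_a\xi,a\ra=-\frac32|\xi|^2$. Hence $m^2=4(1-|\xi|^2)=4\kappa_j$, and $\kappa_j>0$. If $v\in W_j$ is orthogonal to $\Pi$, then \eqref{eqn_planefield} gives $0=T_j(a,v,a,v)=\kappa_j|v|^2$. So $W_j=\Pi$, and this block is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_isom}]
One direction is Lemma \ref{lem_examples}. For the other, let $\cH$ admit a non-linear local isometry.

Suppose that $\dim F\geq2$ at some point, and consider \eqref{eqn_blockform} there. In case (1) there are at least two variables $y_i$, so $h$ has the form (I). In cases (3) and (4), $h$ has the form (I) or (II). In case (2) there is at least one $y_i$, so $h=s^2t+y^3+f(s,z)$. Substituting $y=w-s/3$ and changing $t$ gives the form (II) with $c=1$.

Otherwise Proposition \ref{prop_nonlinear} applies. The block it provides gives a direct summand $h_j$ in \eqref{eqn_blockform}. With $y=\sqrt{\kappa_j}\,w_j$ we have
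\[
\kappa_jh_j=\chi_j^3-3\chi_j|y|^2-\kappa_j^{-1/2}P_j(y).
\]
By Theorem \ref{thm_jordan}, $h$ has the form (III).
\end{proof}

\begin{Lem}\label{lem_closed}
Let $\cH$ be a CCPSR manifold of dimension $n\geq2$. Then $N=0$, or $\cH$ is equivalent to $\{s^2t-s|w|^2=1,\ s>0\}$.
\end{Lem}
\begin{proof}
Suppose that $h=h_1+h_2$ is a direct sum, and let $p=(p_1,p_2)\in\cH$. One of the two Hessians, say that of $h_2$, is negative definite at $p$. Then $h_2(p_2)<0<h_1(p_1)$. For suitable $\lambda(r)>0$, the curve $(\lambda(r)p_1,rp_2)$, $0\leq r\leq1$, lies in $\{h=1\}$ and hence in $\cH$. But the Hessian is degenerate at $r=0$, a contradiction.

So \eqref{eqn_blockform} has a single summand. If $N\neq0$, this summand is $h_0$. Since $n\geq2$, it has the form $s^2t+f(s,z)$, and we may assume $\cH=\{h=1,\ s>0\}$. By \eqref{eqn_warped}, the Hessian of $f(1,\zeta)$ is negative definite for all $\zeta\in\R^{n-1}$. It is affine in $\zeta$, hence constant. A linear change of $t$ and $z$ now gives $h=s^2t-s|w|^2$.
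\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_complete}]
Clearly (iii) implies (ii), and (ii) implies (i). Assume (i). If $N=0$, then $W$ is the only block and $\kappa=1$. By Lemma \ref{lem_compare} and Proposition \ref{prop_algebraic}, $P$ and $P'$ are orthogonally equivalent, and (iii) follows from \eqref{eqn_standard}.

If $N\neq0$, then both manifolds are equivalent to $\{s^2t-s|w|^2=1,\ s>0\}$. On this manifold the linear maps
\[
(s,t,w)\mapsto(\lambda s,\lambda^{-2}t,\lambda^{-1/2}w),\qquad(s,t,w)\mapsto(s,\,t+2\la w,c\ra+s|c|^2,\,w+sc)
\]
generate a transitive group, so (iii) holds again.

Finally, if $N=0$, then $F=0$. In that case a non-linear isometry forces $h$ to be a Jordan norm, by Proposition \ref{prop_nonlinear} and Theorem \ref{thm_jordan}.
\end{proof}

\begin{Ex}\label{ex_sharp}
The second derivative of the curvature is needed in Theorem \ref{thm_complete}. Let $n=2$, and let $P^\alpha$ be the cubic form that equals $\frac12\cos3(\theta-\alpha)+\frac32\cos\theta$ on the unit circle. Its maximum there is at most $2$, with equality exactly for $3\alpha\in2\pi\mathbb Z$. By \cite[Thm.\,1.1]{L}, each $P^\alpha$ defines a CCPSR surface via \eqref{eqn_standard}, and this surface has regular boundary behaviour exactly when the maximum is less than $2$. So the surfaces for $\alpha=0$ and $\alpha=\pi/3$ are inequivalent.

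Define $\tau$ by $\la\tau,a\ra=\tr P_a$. On a surface $T(a,b)=\mu\,a\wedge b$ with $\mu=1+\frac12(|P|^2-|\tau|^2)$, and \eqref{eqn_key} gives $d\mu=-2\mu\la\tau,\cdot\ra$. Neither $|P^\alpha|$ nor $\tau$ depends on $\alpha$. Hence all these surfaces have the same $R$ and $\nabla R$ at the base point.
\end{Ex}

\section{Further applications}\label{sec_appl}

Recall from \cite[Thm.\,1.1]{L} that the compact convex set $\mathcal C_n$ consists of the cubics $x^3-x\la y,y\ra+P_3(y)$ with $\max_{|y|=1}P_3(y)\leq\frac2{3\sqrt3}$. Each of them defines a CCPSR manifold with base point $(1,0)$, and every pointed CCPSR manifold arises in this way up to equivalence. The question of a suitable topology on the moduli set is raised in \cite{L}. For pointed manifolds, the algebraic and the metric candidates agree.

\begin{Cor}\label{cor_GH}
For $n\geq2$, the quotient $\mathcal C_n/\mathrm O(n)$ is homeomorphic to the space of pointed isometry classes of $n$-dimensional CCPSR manifolds with the pointed Gromov--Hausdorff topology.
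\end{Cor}
\begin{proof}
A linear equivalence of two standard forms that fixes $(1,0)$ lies in $\mathrm O(n)$. So the natural map is bijective by Theorem \ref{thm_complete}. Parametrise $\cH$ radially by the component of $\{y\mid h(1,y)>0\}$ containing $0$. If $h_k\to h$ in $\mathcal C_n$, then each compact subset of this domain lies in the domain of $h_k$ for large $k$, and the metrics converge smoothly on it. Since $\cH$ is complete, this implies pointed Gromov--Hausdorff convergence. A continuous bijection from a compact space to a Hausdorff space is a homeomorphism.
\end{proof}

De Wit and Van Proeyen \cite{DV1} classified the PSR manifolds that are homogeneous under their \emph{linear} automorphism group. The next result removes the assumption of linearity. It also shows that, locally and as Riemannian manifolds, the symmetric spaces found in \cite{GST1,GST2} are the only ones.

\begin{Cor}\label{cor_hom}
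Let $\cH$ be a connected PSR manifold of dimension $n\geq2$ that does not have constant curvature $-9/8$. If $(\cH,g_\cH)$ is locally homogeneous, then $\cH$ is an open subset of a CCPSR manifold with transitive linear automorphism group. If it is locally symmetric, then $\cH$ is an open subset of a Jordan PSR manifold.
\end{Cor}
\begin{proof}
In both cases $\cH$ is locally homogeneous, and $T$ is nowhere zero. Suppose that $N\neq0$. At a point $v\in\hN\cap\cH$ near $p$, the space $\hN=Z(h)v$ and the blocks $W_j$ are the same as at $p$. On $W_j$, the form $B$ is multiplied by $\chi_j(v)$ and the product $\circ$ by $\chi_j(v)^{-1}$. By \eqref{eqn_Tcirc}, the norm of $T_j$ is multiplied by $\chi_j(v)^{-3}$. Local isometries preserve the blocks by Lemma \ref{lem_compare}, so the finite set of these norms does not depend on $v$. Hence each $\chi_j$ is constant on $\hN\cap\cH$ near $p$. This is impossible, since $\hN\cap\cH$ is a locally strictly convex hypersurface in $\hN$ of positive dimension. So $N=0$.

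If $\cH$ admits a non-linear local isometry, it is open in a Jordan PSR manifold by Proposition \ref{prop_nonlinear} and Theorem \ref{thm_jordan}. This covers the locally symmetric case. Indeed, $P$ does not vanish identically by \eqref{eqn_nablaP}, and the geodesic symmetry at a point with $P\neq0$ does not preserve $P$.

If all local isometries are linear, then $\cH$ lies in one orbit of the linear automorphism group of $h$, and hence in one orbit of its identity component. This orbit is a connected homogeneous PSR manifold. It is complete, and therefore closed \cite{CNS}.
\end{proof}

\begin{Th}\label{thm_einstein}
Let $\cH$ be a connected PSR manifold of dimension $n\geq2$ whose Ricci tensor is a constant multiple of the metric. Then $\cH$ has constant curvature $-9/8$, or it is an open subset of the Jordan PSR manifold of $\R^3$ or of $\mathrm{Herm}_3(\mathbb F)$, $\mathbb F\in\{\R,\mathbb C,\mathbb H,\mathbb O\}$. In particular, $\cH$ is locally symmetric.
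\end{Th}
\begin{proof}
Let $\la\tau,a\ra=\tr P_a$ and $\gamma(a,b)=\tr(P_aP_b)$. By \eqref{eqn_T} and \eqref{eqn_R}, there is a constant $\lambda$ such that the Ricci contraction of $T$ is
\[
(n-1)\la a,b\ra+\gamma(a,b)-P(\tau,a,b)=\lambda\la a,b\ra.
\]
Taking the trace of \eqref{eqn_nablaP} and eliminating $\gamma$ gives
\begin{equation}\label{eqn_nablatau}
\nabla_a\tau=(3n+3-\lambda)a-\tfrac32P_a\tau.
\end{equation}
Since $\nabla P$ is symmetric, differentiating once more yields $R(a,b)\tau=-\frac94[P_a,P_b]\tau$. By \eqref{eqn_R}, this means $T(a,b)\tau=0$. So $\tau$ is a section of $N$.

Suppose that $N\neq0$. Then $\lambda=0$. Assume that there is a block $W_j$. Comparing \eqref{eqn_nablatau} with Lemma \ref{lem_blocks}(iv) gives $\chi_j(\tau)=n+1$. We have $\tr L_v=B((n+1)p-\tau,v)$ for all $v\in V$, so $\tr L_{\varepsilon_j}=0$. On the other hand, $L_{\varepsilon_j}$ equals $\chi_j\otimes\varepsilon_j$ on $\hN$, equals $\kappa_j$ on $W_j$, and vanishes on the other blocks. Its trace is $\kappa_j(1+\dim W_j)$, so $\kappa_j=0$. As $\tau\in N$, the form $P_j$ is trace-free. The Ricci contraction of $T_j=T^0(P_j)$ is therefore $a\mapsto\tr\big((P_j)_a^2\big)$, and it vanishes. Thus $P_j=0$ and $T_j=0$, a contradiction. Hence there are no blocks, and $T=0$.

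Now let $N=0$. Then $\tau=0$, so $\nabla P$ is trace-free and $\gamma$ is parallel. The tensor $X(u,a,b)=\tr\big((\nabla_uP)_aP_b\big)$ is symmetric in $u,a$ and skew in $a,b$, so it vanishes. Taking the scalar product of \eqref{eqn_nablaP} with $\nabla P$ gives $|\nabla P|^2=-\frac32\la X,P\ra=0$. Thus $|P_aa|^2=4|a|^4$, and Theorem \ref{thm_jordan} applies. The sum of $\R$ and a spin factor of dimension $n\geq3$ gives the product of a line and a hyperbolic space, which is not Einstein. This leaves the stated algebras.
\end{proof}

\end{document}
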